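\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem I}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Potentials of toric type and blowups of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hong and Kim that the bulk-deformed mirror potential of a non-toric blowup of a toric surface is generically Morse, with Jacobian ring isomorphic to quantum cohomology. An energy estimate shows that the potential is a perturbation of the Hori--Vafa potential of an auxiliary toric surface with the same Betti numbers. Its critical points can then be counted all at once, and a two-by-two determinant shows that they are non-degenerate.
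\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Blowing up a point of a surface raises the rank of its cohomology by one, and mirror symmetry predicts that the Landau--Ginzburg potential gains one critical point. For toric manifolds, quantum cohomology was identified with the Jacobian ring of the potential by Fukaya--Oh--Ohta--Ono \cite{FOOO16}; see also \cite{GW,Smith}. When the centers are not fixed by the torus, the SYZ fibration acquires nodal fibers and walls \cite{Aur,BCHL}. Beyond the semi-Fano range the potential may then be an infinite series, for which no general formula is known.

Hong and Kim \cite{HK} proved closed-string mirror symmetry for these surfaces, and Kim \cite{Kim} built on their analysis to treat blowdowns. The purpose of this paper is to reprove the main theorem of \cite{HK}.

\begin{mainthm}[Theorem \ref{thm:main}]
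Let $X$ be a non-toric blowup of a toric surface $X_\Sigma$, not necessarily Fano, with small exceptional curves and a generic K\"ahler class. Put $n=\dim H^*(X)$.
\begin{enumerate}
\item For every $\fb\in H^{even}(X;\Lambda_+)$, the potential $W^\fb$ is Morse and $\Jac(W^\fb)\cong\Lambda^n$.
\item For generic $\fb$ we have $\Jac(W^\fb)\cong QH^*_\fb(X)$. The same holds when $\fb$ is generic among pull-backs of torus-invariant cycles of $X_\Sigma$.
\end{enumerate}
\end{mainthm}

As in \cite{HK}, $W^\fb$ is the series computed in the central chamber $R_0$, and the isomorphism is one of abstract $\Lambda$-algebras. Hong and Kim form the Jacobian ring over $R_0$, assuming that this chamber nearly fills the base. We obtain the same ring over a whole range of domains, which includes theirs.

The proof in \cite{HK} finds the critical points individually. It classifies energy minimizing disks, studies the tropical curve of the potential, and follows the critical points through toric and non-toric blowups. It then lifts leading order solutions, which in the non-convenient case takes a second order expansion and a contraction argument. We never solve for a critical point, and we need only three steps.
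\begin{enumerate}
\item[(i)] The basic and broken disks cut out a Delzant polygon $P$ with $n$ edges. Positivity of intersections shows that the area of every holomorphic disk, extended as an affine function, is non-negative on $P$. Thus $W^\fb$ has the shape of a toric potential.
\item[(ii)] The Jacobian ring of any series of this shape has dimension $n$, by reduction to a Stanley--Reisner ring.
\item[(iii)] At a critical point of such a series, generically three or four terms control the Hessian, and its determinant is visibly nonzero.
\end{enumerate}

Several ingredients come from earlier work. The chamber and the broken disks are those of \cite{HK}. The normal fan of $P$ is suggested by their star-shaped Newton polygon and by their device of moving the centers to the corners. The description of disks by Blaschke products goes back to \cite{CO,Aur}. Step (ii) is the idea of Smith \cite{Smith}, combined with the classical shelling argument for Stanley--Reisner rings (cf.\ \cite{Dan}). Step (iii) uses the leading term equations of \cite{FOOO10,FOOO11}. What we add is the estimate (i), and the observation that it lets (ii) and (iii) replace the analysis of individual critical points.

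All three steps are proved in full, and no result of \cite{HK} or toric mirror theorem is used. We quote only general properties of disk counts and, as \cite{HK} does, Bayer's theorem \cite{Bayer} on the quantum cohomology side.

Section \ref{sec:SYZ} fixes the setting. Section \ref{sec:Laurent} is pure algebra and contains steps (ii) and (iii). Section \ref{sec:sing} contains step (i) and the proof of Theorem I.

\subsection*{Notations}
Let $\Lambda$ be the Novikov field of series $\sum c_iT^{s_i}$ with $c_i\in\C$ and real $s_i\to\infty$. It is complete and algebraically closed. We write $\val$ for its valuation, $\Lambda_0=\{\val\ge0\}$ and $\Lambda_+=\{\val>0\}$. A point $p\in(\Lambda^\times)^2$ lies \emph{over} $\val(p)\in\R^2$. The interior of a polygon $P$ is $P^\circ$.

\section{The SYZ potential of a non-toric blowup}\label{sec:SYZ}

\subsection{The surface and its central chamber}
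Let $X_\Sigma$ be a smooth projective toric surface. Denote its primitive ray generators by $\nu_1,\dots,\nu_N$, in counterclockwise cyclic order, and its toric divisors by $D_i$. Its moment polygon is
\[
\Delta=\{u:\ell_i(u)\ge0\text{ for all }i\},\qquad \ell_i(u)=\langle u,\nu_i\rangle+\lambda_i .
\]
Let $\pi:X\to X_\Sigma$ be the blowup at distinct points $p_{ij}\in D_i$, $1\le j\le l_i$, none of them torus-fixed. Then $n=\dim H^*(X)=N+\sum l_i$. The K\"ahler class is
\[
[\omega]=\pi^*[\omega_\Sigma]-\sum\epsilon_{ij}E_{ij},
\]
where the $E_{ij}$ are the exceptional curves. Generically the sizes are distinct, and we number them so that $\epsilon_{i1}>\epsilon_{i2}>\cdots>0$.

Put $|\epsilon|=\sum\epsilon_{ij}$ and $M=\max|\det(\nu_i,\nu_k)|$. Let $d$ be the least positive value of any $\ell_i$ at a vertex of $\Delta$. The exceptional curves are \emph{small} if
\begin{equation}\label{eq:small}
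2M|\epsilon|<d .
\end{equation}

Let $\chi_i$ be the character whose order along $D_k$ is $\det(\nu_k,\nu_i)$. It restricts to a coordinate on $D_i$ vanishing at the corner $D_{i-1}\cap D_i$. The wall issuing from $p_{ij}$ is the locus $|\chi_i|=|\chi_i(p_{ij})|$. Following \cite{HK}, we place $p_{ij}$ near this corner and work in the chamber $R_0$ on the side of all these walls given by
\[
U=\{\,|\chi_i|>|\chi_i(p_{ij})|\text{ for all }i,j\,\}\subset(\C^*)^2\subset X .
\]
We need only one property of the SYZ fibration of \cite{BCHL}: \emph{the fibers over $R_0$ form a connected family of Lagrangian tori in $U$, one of which is an orbit of the compact torus.}

Let $L$ be any of these fibers. The group $H_2(X,L)$ has a basis consisting of the $E_{ij}$ and the classes $\beta_i$ of basic disks missing the centers. For
\begin{equation}\label{eq:class}
\beta=\sum a_i\beta_i-\sum m_{ij}E_{ij}
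\end{equation}
we have $a_i=\beta\cdot\pi^*D_i$, $m_{ij}=\beta\cdot E_{ij}$ and $\partial\beta=\sum a_i\nu_i$. The Maslov index is $\mu(\beta)=2(\sum a_i-\sum m_{ij})$. In symplectic affine coordinates $u$ on $R_0$, the area of $\beta$ is
\[
\ell_\beta(u)=\sum a_i\ell_i(u)-\sum m_{ij}\epsilon_{ij}.
\]
We regard $\ell_\beta$ as an affine function on all of $\R^2$, with linear part $\partial\beta$. For a nonconstant holomorphic sphere it is a positive constant.

\subsection{The bulk-deformed potential}
Write $\fb=\fb_0+\fb_2+t\,[pt]\in H^{even}(X;\Lambda_+)$. The potential is
\[
W^\fb=\sum_\beta n_\beta(\fb)\,T^{\ell_\beta(0)}z^{\partial\beta},\qquad
n_\beta(\fb)=\sum_{k\ge0}\frac1{k!}\,\mathfrak q_k(\beta;\fb,\dots,\fb)\in\Lambda_0 .
\]
Here $\mathfrak q_k$ is the virtual count of stable disks through a point of $L$ with $k$ interior insertions \cite{FOOO09,FOOO11}. Call a class \emph{effective} if it is a sum of classes of nonconstant holomorphic spheres and disks on $L$. We use the following general properties of these counts.
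\begin{enumerate}
\item[(F1)] $n_\beta(\fb)=0$ unless $\beta$ is effective or zero. Finitely many effective classes have area below a given bound.
\item[(F2)] Suppose that $\mu(\beta)=2$, $\partial\beta\ne0$, and $\beta$ is not a sum of two effective classes. Then $n_\beta(\fb)$ is congruent modulo $\Lambda_+$ to the degree of the boundary evaluation map for disks of class $\beta$. This degree is constant along a Lagrangian isotopy during which $\beta$ remains indecomposable.
\item[(F3)] For $\beta\neq0$, the dimension formula gives $n_\beta(\fb)=0$ if $\mu(\beta)<2$, and $n_\beta(\fb)\in t^{\mu(\beta)/2-1}\Lambda_0$ otherwise.
\end{enumerate}
The restriction on $\fb$ in \cite{HK} serves to make the fibers weakly unobstructed. Our argument concerns only the series $W^\fb$, so it needs no such restriction. It also applies to each fiber over $R_0$ separately, so $W^\fb$ is allowed to depend on $L$.

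\subsection{The Jacobian ring}
For $R\subset\R^2$, let $\mathcal O(R)$ be the ring of Laurent series $\sum c_vz^v$ that converge over every $u\in R$. It is topologized by the norms $\max_v e^{-\val c_v-\langle u,v\rangle}$ for $u\in R$. For $W\in\mathcal O(R)$ put
\[
\Jac(W;R)=\mathcal O(R)\big/\,\overline{(z_1\partial_{z_1}W,\ z_2\partial_{z_2}W)} .
\]
The ring $\Jac(W^\fb)$ of \cite{HK} is $\Jac(W^\fb;R_0)$.

\section{Critical points of Laurent series of toric type}\label{sec:Laurent}

\subsection{Series of toric type}
Let $P=\{h_\rho\ge0,\ \rho\in\Z/n\}$ be a Delzant polygon with $n$ edges. Here $h_\rho(u)=\langle u,v_\rho\rangle+h_\rho(0)$, and the primitive normals $v_\rho$ are in cyclic order. Every $v\in\Z^2$ lies in some cone $C_\rho=\R_{\ge0}v_\rho+\R_{\ge0}v_{\rho+1}$. Writing $v=av_\rho+bv_{\rho+1}$ with $a,b\in\Z_{\ge0}$, put
\[
|v|=a+b,\qquad e_v=T^{ah_\rho(0)+bh_{\rho+1}(0)}z^v .
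\]
Over a point $u$, the monomial $e_v$ has valuation $ah_\rho(u)+bh_{\rho+1}(u)$.

\begin{defn}
A Laurent series is of \emph{toric type} for $P$ if, up to an additive constant, it is
\[
W=\sum_{v\ne0}c_ve_v\qquad\text{with all }c_v\in\Lambda_0\text{ and }\val c_{v_\rho}=0\text{ for all }\rho .
\]
\end{defn}

Such a series converges over $P^\circ$. The basic example is the Hori--Vafa potential $\sum_\rho e_{v_\rho}$.

\begin{defn}
A system of equations $h_\rho=h_\sigma$ is \emph{irredundant} if the pairs $\{\rho,\sigma\}$ are the edges of a forest. The polygon $P$ is \emph{generic} if every irredundant system with a solution in $\R^2$ has linearly independent linear parts $v_\rho-v_\sigma$.
\end{defn}

If the linear parts of an irredundant system are dependent, solvability imposes a nontrivial linear condition on the constants $h_\rho(0)$. So genericity holds off finitely many hyperplanes. For generic $P$, a solvable irredundant system has at most two equations. The solutions in $P^\circ$ of the systems with exactly two equations form a finite set $F$.

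\begin{thm}\label{thm:alg}
Let $W$ be of toric type for a generic $P$. Then $W$ has exactly $n$ critical points over $P^\circ$. They are non-degenerate and lie over $F$. If $R\subset P^\circ$ contains their valuations, then $\Jac(W;R)\cong\Lambda^n$.
\end{thm}

\subsection{Non-degeneracy}

\begin{lemma}\label{lem:morse}
In the situation of Theorem \ref{thm:alg}, every critical point $p$ over $P^\circ$ is non-degenerate and lies over $F$.
\end{lemma}

\begin{proof}
Put $u=\val(p)$ and $w_v=c_ve_v(p)$. In logarithmic coordinates, the critical point equation and the Hessian are
\[
\sum_v w_v\,v=0,\qquad H=\sum_v w_v\,v\otimes v .
\]
We have $\val w_{v_\rho}=h_\rho(u)>0$. If $|v|\ge2$, then $\val w_v>h_\rho(u)$ for each generator $v_\rho$ occurring in $v$ with a positive coefficient. Hence, if $V$ is $\{0\}$ or a line through the origin,
\begin{equation}\label{eq:lead}
\min_{v\notin V}\val w_v\quad\text{is attained only at generators }v_\rho .
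\end{equation}

Let $\bar w_\rho\in\C^*$ be the leading coefficient of $w_{v_\rho}$. Put $h=\min_\rho h_\rho(u)$, and let $I$ be the set of indices attaining this minimum. By \eqref{eq:lead},
\[
\sum_{\rho\in I}\bar w_\rho v_\rho=0 .
\]
Thus $|I|\ge2$, while genericity gives $|I|\le3$.

\emph{Case $|I|=3$.} Then $u\in F$, and the three vectors $v_\rho$ are affinely independent. So their linear relations are the multiples of $(\bar w_\rho)$. Suppose that the leading part $\sum_I\bar w_\rho\,v_\rho\otimes v_\rho$ of $H$ kills $\xi\in\C^2$. Then $(\bar w_\rho\langle\xi,v_\rho\rangle)$ is a linear relation, so $\langle\xi,v_\rho\rangle$ is independent of $\rho\in I$. Affine independence gives $\xi=0$. Hence $\det H\ne0$.

\emph{Case $I=\{\rho,\sigma\}$.} Then $v_\sigma=-v_\rho$ and $\bar w_\sigma=\bar w_\rho$. Choose coordinates with $v_\rho=(0,1)$. The leading term of $H_{22}$ is $2\bar w_\rho T^h$.

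Let $x_\tau$ be the first coordinate of $v_\tau$. Let $h'>h$ be the minimum of $h_\tau(u)$ over the indices with $x_\tau\ne0$, and let $I'$ be the set of those attaining it. Apply \eqref{eq:lead} with $V$ the vertical axis. The first component of the critical point equation gives $\sum_{I'}\bar w_\tau x_\tau=0$, so $|I'|\ge2$.

Since $h_\rho(u)=h_\sigma(u)$ already, genericity forces $I'=\{\tau,\tau'\}$ with $x_\tau\ne x_{\tau'}$. In particular $u\in F$. The coefficient of $T^{h'}$ in $H_{11}$ is
\[
\bar w_\tau x_\tau^2+\bar w_{\tau'}x_{\tau'}^2=\bar w_\tau x_\tau(x_\tau-x_{\tau'})\ne0 .
\]
So $\val H_{11}=h'$, and also $\val H_{12}\ge h'$. Therefore $\val(H_{11}H_{22})=h+h'<\val(H_{12}^2)$, and $\det H\ne0$.
\end{proof}

\subsection{The number of critical points}
For small $\kappa>0$, the polygon $P_\kappa=\{h_\rho\ge\kappa\}$ has the same normal fan as $P$. Put $y_v=T^{-\kappa|v|}e_v$ and $Y_\rho=y_{v_\rho}$. The valuation of $y_v$ has minimum zero on $P_\kappa$. So $A=\mathcal O(P_\kappa)$ consists of the series $\sum b_vy_v$ with $b_v\to0$. Let $A_0\subset A$ be the subring where all $b_v\in\Lambda_0$. It contains
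\begin{equation}\label{eq:f}
f_i=T^{-\kappa}z_i\partial_{z_i}W=\sum_{v\neq0} v^{(i)}c_v\,T^{\kappa(|v|-1)}y_v\qquad(i=1,2),
\end{equation}
where $v^{(i)}$ is the $i$-th coordinate of $v$.

\begin{lemma}\label{lem:count}
The ideal $(f_1,f_2)\subset A$ is closed and has codimension $n$.
\end{lemma}

\begin{proof}
If $v$ and $w$ lie in a common cone, then $y_vy_w=y_{v+w}$. Otherwise $y_vy_w=T^sy_{v+w}$ for some $s$. Evaluate valuations at a vertex of $P_\kappa$ where $y_{v+w}$ has valuation zero. This shows that $s$ is at least the least positive value of any $h_\rho-\kappa$ at a vertex. Hence, for small $\delta>0$,
\[
A_0/T^\delta=S\otimes_\C\Lambda_0/T^\delta .
\]
Here $S$ is the Stanley--Reisner ring: it has $\C$-basis $\{y_v\}$, and $y_vy_w$ is $y_{v+w}$ if $v,w$ lie in a common cone and zero otherwise. After decreasing $\delta$, equation \eqref{eq:f} gives
\[
f_i\equiv\theta_i:=\sum_\rho v_\rho^{(i)}\,\bar c_\rho\,Y_\rho \pmod{T^\delta},
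\]
where $\bar c_\rho\in\C^*$ is the leading coefficient of $c_{v_\rho}$.

For $0\le\rho\le n$, let $I_\rho\subset S$ be the ideal spanned by the $y_v$ with $v\notin C_1\cup\dots\cup C_\rho$. Thus $I_0=S$ and $I_n=0$. The quotient $I_{\rho-1}/I_\rho$ is free of rank one over $\C[Y_\rho,Y_{\rho+1}]$, with generator
\[
g_1=1,\qquad g_\rho=Y_{\rho+1}\ \ (1<\rho<n),\qquad g_n=Y_nY_1 .
\]
The other variables act on it by zero. Since $v_\rho,v_{\rho+1}$ are independent, $\theta_1$ and $\theta_2$ act on it as independent linear forms in $Y_\rho,Y_{\rho+1}$. It follows that $S$ is free with basis $g_1,\dots,g_n$ over the polynomial ring $\C[\theta_1,\theta_2]$.

Let $\Lambda_0\langle s_1,s_2\rangle$ be the ring of power series whose coefficients lie in $\Lambda_0$ and tend to zero. We have shown that
\[
\Lambda_0\langle s_1,s_2\rangle^{n}\longrightarrow A_0,\qquad(\phi_\rho)\longmapsto\sum_\rho\phi_\rho(f_1,f_2)\,g_\rho
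\]
is bijective modulo $T^\delta$. Both sides are $T$-adically complete and torsion free, so the map is an isometric bijection. After inverting $T$, it identifies $(f_1,f_2)$ with the submodule generated by $s_1,s_2$. That submodule is closed and has codimension $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The maximal ideals of the $n$-dimensional algebra $A/(f_1,f_2)$ are the critical points over $P_\kappa$. By Lemma \ref{lem:morse}, $f_1$ and $f_2$ span the cotangent space at each of them, so each local factor is $\Lambda$. Hence there are exactly $n$ such points, and $(f_1,f_2)$ is the ideal of elements of $A$ vanishing at them. This holds for all small $\kappa$, so these are all the critical points over $P^\circ$.

Evaluation at these points is a continuous surjection $\mathcal O(R)\to\Lambda^n$ that kills the Jacobian ideal. By truncation and interpolation, an element of its kernel is a limit of Laurent polynomials $g$ vanishing at the $n$ points. Given finitely many $u\in R$, choose $\kappa$ so that $P_\kappa$ contains them, and write $g=\phi_1f_1+\phi_2f_2$ in $A$. Truncating $\phi_1$ and $\phi_2$ approximates $g$, in the norms at these $u$, by elements of the Jacobian ideal. So the kernel is the closure of that ideal.
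\end{proof}

\section{Singularities of the mirror potential}\label{sec:sing}

We now show that $W^\fb$ is of toric type. Condition \eqref{eq:small} is assumed throughout.

\subsection{Holomorphic disks over the central chamber}

\begin{lemma}\label{lem:ineq}
If a holomorphic disk $f$ with boundary on $L$ has class \eqref{eq:class}, then
\[
m_{ij}\ge0,\qquad \sum_jm_{ij}\le a_i,\qquad m_{ij}\le\sum_ka_k\max\{\det(\nu_k,\nu_i),0\} .
\]
\end{lemma}

\begin{proof}
The first two inequalities say that $f$ meets $E_{ij}$ and the proper transform of $D_i$ non-negatively. For the third, put $g=\chi_i\circ\pi\circ f$ and $c=\chi_i(p_{ij})$. The function $g$ is meromorphic, and $|g|>|c|$ on the boundary because $L\subset U$. By the argument principle, $g-c$ and $g$ have equally many zeros. The first has at least $m_{ij}$, since $\pi^*\chi_i-c$ is regular near $E_{ij}$ and vanishes on it. The second has at most the stated sum, since the divisor of $\chi_i$ is $\sum_k\det(\nu_k,\nu_i)D_k$.
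\end{proof}

Consider the Maslov index two classes
\[
\gamma_{i,k}=\beta_i+k\beta_{i+1}-E_{i+1,1}-\dots-E_{i+1,k},\qquad 0\le k\le l_{i+1}.
\]
There are $n$ of them. They form a basis of $H_2(X,L)$, because $\beta_i=\gamma_{i,0}$ and $E_{i+1,k}=\gamma_{i,k-1}+\gamma_{i+1,0}-\gamma_{i,k}$. List them lexicographically as $\gamma_\rho$, $\rho\in\Z/n$, and put
\[
v_\rho=\partial\gamma_\rho,\qquad h_\rho=\ell_{\gamma_\rho},\qquad P=\{h_\rho\ge0\text{ for all }\rho\}\subset\Delta .
\]
The vectors $v_\rho$, which are the $\nu_i+k\nu_{i+1}$, are the rays of a smooth complete fan. It is the fan of an iterated toric blowup of $X_\Sigma$.

\begin{lemma}\label{lem:disks}
If $L$ is an orbit, then exactly one holomorphic disk of class $\gamma_\rho$ passes through each point of $L$, and it is regular.
\end{lemma}

\begin{proof}
Let $\gamma_\rho=\gamma_{i,k}$. A disk in this class projects into the toric chart $\C^2$ in which $D_i=\{x=0\}$ and $D_{i+1}=\{y=0\}$. Scale the coordinates so that $L=\{|x|=|y|=1\}$. Since $L\subset U$, the centers on $D_{i+1}$ are points $(c_j,0)$ with $|c_j|<1$, and the centers on $D_i$ have $|y|>1$.

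The components of the projected disk are Blaschke products of degrees $1$ and $k$, and the disk passes through $(c_j,0)$ for $j\le k$. Up to reparametrization it is therefore
\[
\zeta\longmapsto\Bigl(\zeta,\ \alpha\prod_{j\le k}\frac{\zeta-c_j}{1-\bar c_j\zeta}\Bigr),\qquad|\alpha|=1 .
\]
Conversely, each of these lifts to a disk of class $\gamma_{i,k}$, and their boundaries foliate $L$. The lifts are embedded, with tangent and normal bundles of Maslov index $2$ and $0$. They are regular because a Riemann--Hilbert problem of rank one and non-negative index on the disk has no cokernel \cite[Appendix C]{MS}.
\end{proof}

\subsection{The energy estimate}
Let $u_\rho$ be the common zero of $h_\rho$ and $h_{\rho+1}$.

\begin{prop}\label{prop:energy}
If $\beta$ is the class of a holomorphic disk with boundary on $L$, then $\ell_\beta(u_\rho)\ge0$. Equality holds only if $\beta\in\Z\gamma_\rho+\Z\gamma_{\rho+1}$.
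\end{prop}

\begin{proof}
We may assume that $\gamma_\rho=\gamma_{1,k-1}$ with $1\le k\le l+1$, where $l=l_2$. Write $\epsilon_j=\epsilon_{2j}$ and $\epsilon_{l+1}=0$. Sums over $j$ below run through $1\le j\le l$. At $u_\rho$ we have
\[
\ell_1=\sum_{j<k}(\epsilon_j-\epsilon_k),\qquad\ell_2=\epsilon_k .
\]
These are non-negative with sum at most $|\epsilon|$. Hence $\ell_i(u_\rho)\ge d-M|\epsilon|$ for $i\ne1,2$.

Put $a'=\sum_{i\ne1,2}a_i$ and $m_j=\min\{m_{2j},a_1\}$. Since $\det(\nu_1,\nu_2)=1$, Lemma \ref{lem:ineq} gives
\[
m_{2j}\le m_j+Ma',\qquad m_{ij}\le Ma'\ \ (i\ne2),\qquad\sum_jm_j\le a_2 .
\]
Therefore
\begin{align*}
\ell_\beta(u_\rho)&\ge a'(d-2M|\epsilon|)+a_1\ell_1(u_\rho)+a_2\ell_2(u_\rho)-\sum_jm_j\epsilon_j\\
&=a'(d-2M|\epsilon|)+\sum_{j<k}(a_1-m_j)(\epsilon_j-\epsilon_k)\\
&\qquad+\sum_{j>k}m_j(\epsilon_k-\epsilon_j)+\Bigl(a_2-\sum_jm_j\Bigr)\epsilon_k .
\end{align*}
Every term in the last expression is non-negative.

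Suppose that all of them vanish. Then $a'=0$, so $m_{2j}=m_j$ and $m_{ij}=0$ for $i\ne2$. Also $m_j=a_1$ for $j<k$, and $m_j=0$ for $j>k$. If $k\le l$, then $a_2=\sum m_j$ and $\beta=(a_1-m_k)\gamma_\rho+m_k\gamma_{\rho+1}$. If $k=l+1$, then $\beta=a_1\gamma_\rho+(a_2-la_1)\gamma_{\rho+1}$.
\end{proof}

Applied to the disks of Lemma \ref{lem:disks}, the proposition gives $h_\sigma(u_\rho)>0$ for $\sigma\ne\rho,\rho+1$. So $P$ is a Delzant polygon with $n$ edges, vertices $u_\rho$ and normals $v_\rho$.

\begin{prop}\label{prop:type}
For every $\fb$ and every fiber $L$ over $R_0$, the series $W^\fb$ is of toric type for $P$. Moreover $R_0\subset P^\circ$.
\end{prop}

\begin{proof}
Let $\partial\beta=v=av_\rho+bv_{\rho+1}\in C_\rho$. The function $\ell_\beta-ah_\rho-bh_{\rho+1}$ is constant, with value $\ell_\beta(u_\rho)$. So the coefficient of $e_v$ in $W^\fb$ is
\[
c_v=\sum_{\partial\beta=v}n_\beta(\fb)\,T^{\ell_\beta(u_\rho)} .
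\]
By (F1) and Proposition \ref{prop:energy}, this sum converges and lies in $\Lambda_0$.

Now let $\beta$ be effective with $\partial\beta=v_\rho$ and $\ell_\beta(u_\rho)=0$. Then $\ell_\beta=h_\rho$ vanishes at both $u_{\rho-1}$ and $u_\rho$. In any decomposition of $\beta$ into disks and spheres, the area function of each summand is non-negative at these two points, and so vanishes there. This excludes spheres. By Proposition \ref{prop:energy}, each disk has class in $\Z\gamma_\rho$, and the multiple is positive because its area function is nonzero and non-negative on $P$. The multiples add up to one.

Hence $\beta=\gamma_\rho$, and this class is indecomposable on every fiber over $R_0$. By (F2) and Lemma \ref{lem:disks},
\[
c_{v_\rho}\equiv n_{\gamma_\rho}(\fb)\equiv\pm1\pmod{\Lambda_+}.
\]
In particular, the fiber over any $u\in R_0$ bounds a disk of class $\gamma_\rho$, and its area $h_\rho(u)$ is positive.
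\end{proof}

\subsection{Closed-string mirror symmetry}
The numbers $h_\rho(0)$ are linear coordinates on the space of parameters $(\lambda_i,\epsilon_{ij})$, since the $\gamma_\rho$ form a basis. Genericity of $P$ is invariant under translation, so it holds for $[\omega]$ off finitely many hyperplanes.

The finite set $F\subset P^\circ$ is determined by these parameters and does not depend on the positions of the centers. Our only use of the standing assumption in \cite{HK}, that $R_0$ nearly fills the base, is the inclusion $F\subset R_0$. With it, $R=R_0$ is allowed in the following theorem. The choice $R=P^\circ$ is allowed in any case.

\begin{thm}[\emph{Theorem I}]\label{thm:main}
Assume \eqref{eq:small}, and let $F\subset R\subset P^\circ$.
\begin{enumerate}
\item For $[\omega]$ off finitely many hyperplanes and for every $\fb\in H^{even}(X;\Lambda_+)$, the potential $W^\fb$ has exactly $n$ critical points over $P^\circ$. They are non-degenerate and lie over $F$, and $\Jac(W^\fb;R)\cong\Lambda^n$.
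\item For $[\omega]$ off a locally finite union of hyperplanes, for all $\fb_0$ and $\fb_2$, and for all $t\in\Lambda_+$ outside a discrete set,
\[
\Jac(W^\fb;R)\cong QH^*_\fb(X).
\]
\end{enumerate}
\end{thm}

The point class is the pull-back of a torus-fixed point. So (2) covers generic pull-backs of torus-invariant cycles as well as generic $\fb$.

\begin{proof}
Part (1) is Proposition \ref{prop:type} together with Theorem \ref{thm:alg}. For (2), it remains to see that the $n$-dimensional algebra $QH^*_\fb(X)$ is semi-simple.

Bayer's theorem \cite[Theorem 3.1.1]{Bayer} states that if the $(p,p)$-part of the big quantum cohomology of a smooth projective variety is generically semi-simple, then so is that of its blowup at finitely many points. Our $X$ is deformation equivalent to an iterated blowup of $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$, and these two have semi-simple quantum cohomology. So the determinant of the trace form of the big quantum product of $X$ is a nonzero formal series
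\[
\sum_{B,k}d_{B,k}\,q^Bt^k,
\]
where $B$ runs over effective curve classes and zero. The algebra $QH^*_\fb(X)$ is semi-simple exactly when this series is nonzero after the substitution $q^B=T^{\omega(B)}e^{\fb_2\cdot B}$.

Fix $k$ such that some $d_{B,k}\ne0$. Locally uniformly in the K\"ahler cone, finitely many effective classes have area below a given bound. So off a locally finite union of hyperplanes, a unique $B$ with $d_{B,k}\ne0$ has least area. The coefficient of $t^k$ is then nonzero for every $\fb_2$. The determinant is thus a nonzero element of $\Lambda_0[[t]]$. By Weierstrass preparation it has finitely many zeros in each disk $\val t\ge r>0$.
\end{proof}

\subsection{Critical points over the moment polygon}
In \cite{HK}, a critical point is called \emph{geometric} if it lies over the base, which is approximated there by $\Delta$. The polygon $\Delta$ exceeds $P$ only near its corners. For completeness, we check that this extra region contributes nothing when the exceptional curves are small compared with both $\Delta$ and the bulk parameter.

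\begin{prop}
Suppose that $P$ is generic, that $|\epsilon|$ is sufficiently small, and that $\val t>|\epsilon|$ (for instance $t=0$). Then $W^\fb$ converges over $\Delta$ and has no critical point over $\Delta\setminus P^\circ$. Theorem \ref{thm:main} then holds for all $R$ with $F\subset R\subset\Delta$.
\end{prop}

\begin{proof}
Choose a small $\eta$ with $|\epsilon|<\eta\le\val t$, and add $\eta$ to every $\lambda_i$ and $\epsilon_{ij}$. This replaces $\ell_\beta$ by $\ell'_\beta=\ell_\beta+\eta\mu(\beta)/2$. It replaces $P$ by $P'=\{h_\rho\ge-\eta\}$, which is again generic and contains $\Delta$ in its interior.

Condition \eqref{eq:small} persists, so Proposition \ref{prop:energy} holds for the new parameters. The function $\ell'_\beta$ is also positive for spheres. Indeed, the only irreducible curves that can have $c_1<0$ are the proper transforms of the $D_i$, and their areas stay bounded below as $|\epsilon|\to0$. Now
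\[
T^\eta W^\fb=\sum_\beta\bigl(T^{-\eta(\mu(\beta)/2-1)}n_\beta(\fb)\bigr)\,T^{\ell'_\beta(0)}z^{\partial\beta},
\]
and the bracket lies in $\Lambda_0$ by (F3). The coefficients $c_{v_\rho}$ are unchanged, so $T^\eta W^\fb$ is of toric type for $P'$. By Theorem \ref{thm:alg} it has exactly $n$ critical points over $(P')^\circ$, and these must be the $n$ points already found over $P^\circ$. The same theorem gives $\Jac(W^\fb;R)\cong\Lambda^n$.
\end{proof}

\begin{thebibliography}{FOOO16}

\bibitem[Aur09]{Aur} D.~Auroux, \emph{Special Lagrangian fibrations, wall-crossing, and mirror symmetry}, Surv. Differ. Geom. \textbf{13} (2009), 1--47.

\bibitem[Bay04]{Bayer} A.~Bayer, \emph{Semisimple quantum cohomology and blowups}, Int. Math. Res. Not. (2004), no.~40, 2069--2083.

\bibitem[BCHL21]{BCHL} S.~Bardwell-Evans, M.-W.~M. Cheung, H.~Hong and Y.-S. Lin, \emph{Scattering diagrams from holomorphic discs in log Calabi--Yau surfaces}, arXiv:2110.15234.

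\bibitem[CO06]{CO} C.-H. Cho and Y.-G. Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. \textbf{10} (2006), 773--814.

\bibitem[Dan78]{Dan} V.~I. Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys \textbf{33} (1978), no.~2, 97--154.

\bibitem[FOOO09]{FOOO09} K.~Fukaya, Y.-G. Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. \textbf{46}, 2009.

\bibitem[FOOO10]{FOOO10} K.~Fukaya, Y.-G. Oh, H.~Ohta and K.~Ono, \emph{Lagrangian Floer theory on compact toric manifolds I}, Duke Math. J. \textbf{151} (2010), 23--174.

\bibitem[FOOO11]{FOOO11} K.~Fukaya, Y.-G. Oh, H.~Ohta and K.~Ono, \emph{Lagrangian Floer theory on compact toric manifolds II: bulk deformations}, Selecta Math. \textbf{17} (2011), 609--711.

\bibitem[FOOO16]{FOOO16} K.~Fukaya, Y.-G. Oh, H.~Ohta and K.~Ono, \emph{Lagrangian Floer theory and mirror symmetry on compact toric manifolds}, Ast\'erisque \textbf{376} (2016).

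\bibitem[GW19]{GW} E.~Gonz\'alez and C.~T. Woodward, \emph{Quantum cohomology and toric minimal model programs}, Adv. Math. \textbf{353} (2019), 591--646.

\bibitem[HK23]{HK} H.~Hong and H.~Kim, \emph{Morse superpotentials and blowups of surfaces}, arXiv:2309.08237.

\bibitem[Kim24]{Kim} H.~Kim, \emph{Closed-string mirror symmetry for log Calabi--Yau surfaces}, arXiv:2408.02592.

\bibitem[MS12]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2012.

\bibitem[Smi18]{Smith} J.~Smith, \emph{Quantum cohomology and closed-string mirror symmetry for toric varieties}, arXiv:1802.00424.

\end{thebibliography}
\end{document}
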